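# Sparse potentials on $\mathbb Z^d$: a direct proof of the Rozenblum–Solomyak asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozenblum and Solomyak proved that the Birman–Schwinger eigenvalues of a sparse potential on $\mathbb Z^d$, $d\ge3$, are asymptotically proportional to the values of the potential, provided these values vary moderately. Their proof rests on a perturbation theorem of M. G. Krein. We prove the theorem by evaluating the Rayleigh quotient on two explicit subspaces. The argument needs no moderate variation and bounds each eigenvalue from both sides. We also show that every strictly decreasing null sequence is exactly the eigenvalue sequence of some sparse potential.

## 1. The theorem

Let $d\ge3$, let $d\xi$ be normalized Lebesgue measure on $[-\pi,\pi]^d$, and put
$$\omega(\xi)=4\sum_{i=1}^d\sin^2(\xi_i/2),\qquad\text{so that}\qquad 4\pi^{-2}|\xi|^2\le\omega(\xi)\le4d .$$
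For finitely supported $u:\mathbb Z^d\to\mathbb C$, set $\hat u(\xi)=\sum_xu(x)e^{-ix\cdot\xi}$. The quadratic form of $-\Delta$ is
$$\|u\|^2=\sum_x\sum_{i=1}^d|u(x+1_i)-u(x)|^2=\int\omega\,|\hat u|^2\,d\xi .$$
Let $\mathcal H$ be the completion in this norm. Since $1/\omega$ is integrable, $\mathcal H$ consists of the functions $u(x)=\int e^{ix\cdot\xi}\hat u\,d\xi$ with $\hat u\in L^2(\omega\,d\xi)$. Define
$$g(x)=\int\frac{e^{ix\cdot\xi}}{\omega(\xi)}\,d\xi,\qquad \mu=g(0)^{1/2},\qquad \varphi_y=\mu^{-1}g(\cdot-y).$$
The transform of $\varphi_y$ is $\mu^{-1}e^{-iy\cdot\xi}/\omega$. Hence $\|\varphi_y\|=1$ and
$$u(y)=\mu\,(u,\varphi_y)\qquad(u\in\mathcal H).\tag{1}$$

For a bounded potential $V\ge0$, put $b_V[u]=\sum_xV(x)|u(x)|^2$. If this form is bounded on $\mathcal H$, it defines the *Birman–Schwinger operator* $B_V$. When $B_V$ is compact, its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are given by the min–max principle:
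$$\lambda_j(B_V)=\min_{\operatorname{codim}L<j}\ \sup_{0\ne u\in L}\frac{b_V[u]}{\|u\|^2}=\max_{\dim L=j}\ \inf_{0\ne u\in L}\frac{b_V[u]}{\|u\|^2}.\tag{2}$$

Let $N(V)$ be the dimension of the negative spectral subspace of $-\Delta-V$ in $\ell^2(\mathbb Z^d)$. It is the supremum of the dimensions of spaces of finitely supported functions on which $\|u\|^2<b_V[u]$ for $u\ne0$. Such functions are also dense in $\mathcal H$, so for compact $B_V$ and $\alpha>0$,
$$N(\alpha V)=\#\{j:\lambda_j(B_V)>1/\alpha\}.$$

**Definition** ([RS09, §6.2]). A set $Y\subset\mathbb Z^d$ is *sparse* if
$$\varphi_y=(I-T)e_y\qquad(y\in Y),$$
where $(e_y)$ is an orthonormal system in $\mathcal H$, $T$ is compact, and $I-T$ has a bounded inverse. A potential is sparse if its support is sparse.

**Theorem 1.** *Let $V\ge0$ be a sparse potential with infinite support, tending to $0$ at infinity. Let $v_1\ge v_2\ge\cdots$ be its positive values, with multiplicity. Then $B_V$ is compact and*
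$$\lim_{j\to\infty}\frac{\lambda_j(B_V)}{\mu^2v_j}=1 .$$

**Corollary 2.** *For every nonincreasing positive sequence $p_j\to0$, there is a sparse $V\ge0$ with $\lambda_j(B_V)\sim p_j$.*

Taking $p_j=j^{-2/d}$ gives $N(\alpha V)\sim\alpha^{d/2}$. Finding a potential with this order of growth was the problem that motivated [RS09].

## 2. Previous results and what is new

Under the extra hypothesis of *moderate variation* ($v_{j+1}/v_j\to1$, respectively $p_{j+1}/p_j\to1$), these statements are Theorem 6.6 and Corollary 6.7 of Rozenblum and Solomyak [RS09]. Theorem 6.6 is the main result of the section they call the most important in their paper. Its printed statement omits the factor $\mu^2$. This is a misprint: their proof produces the factor, and a one-point potential of height $v$ has eigenvalue $\mu^2v$.

The proof in [RS09], repeated for graphs in [RS11], factorizes $B_V$ and passes to an operator $H(I+S)H$ with the same nonzero spectrum. It then obtains the asymptotics by quoting Krein's theorem [GK, Theorem V.11.3]. To construct sparse sets, [RS09] uses Prigorskii's theorem on bases, and [RS11] uses its Hilbert–Schmidt case [GK, Theorem VI.3.3].

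There is also a classical variational argument for the stability of eigenvalue asymptotics under a compact change of metric; see [BS, Lemma 1.16] and [NS, Lemma 5.1]. For each $\delta>0$, it discards a finite-dimensional subspace outside which the perturbation is at most $\delta$. This shifts the eigenvalue index, and regularity of the sequence is then needed to undo the shift.

For irregular sequences, Bach, de Siqueira Pedra and Lakaev [BPL, Theorem 1.10] realize an arbitrary counting function $F$ up to a fixed dilation:
$$F((1-\varepsilon)\alpha)\le N(\alpha V)\le F((1+\varepsilon)\alpha)\qquad(\alpha\ge2).$$

This paper contributes the following.

* **A direct proof of Theorem 1 (§3).** It uses only min–max and finite-rank approximation of compact operators. There is no perturbation theorem, no auxiliary isospectral operator, no index shift and no regularity hypothesis. The idea is to damp the $k$-th coordinate of the test functions by $\sqrt{v_j/v_k}$, so that no coordinate has to be discarded.
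* **Sparse sets without basis theory (§4).** We write $T$ down explicitly, and the smallness conditions used in [RS09, RS11] become unnecessary.
* **Exact prescription of the eigenvalues (§5).** For strictly decreasing $p_j$, Corollary 2 holds with equality for every $j$.

I recall that versions of Krein's theorem with invertibility in place of regularity are classical (the "Keldysh–Krein theorem"), and I claim no priority for that abstract fact. No version of it is used here.

Section 6 is independent of §§3–5. It gives a short derivation of the other general eigenvalue bounds of [RS09], using a method of Rumin and Frank.

## 3. Proof of Theorem 1

Enumerate the support as $y_1,y_2,\dots$ with $V(y_k)=v_k$, and write $e_k=e_{y_k}$. By (1) and the definition of sparseness,
$$u(y_k)=\mu\,\big((I-T^*)u,\,e_k\big).\tag{3}$$
Write $(I-T^*)^{-1}=I+K$, where $K=T^*(I-T^*)^{-1}$ is compact. Define two self-adjoint contractions:
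$$P_j=\sum_{k\ge j}(\cdot,e_k)\,e_k,\qquad R_j=\sum_{k\le j}\sqrt{v_j/v_k}\;(\cdot,e_k)\,e_k .$$

*Upper bound.* If $u(y_1)=\dots=u(y_{j-1})=0$, then (3) gives
$$b_V[u]\le\mu^2v_j\|P_j(I-T^*)u\|^2\le\mu^2v_j\,(1+\|TP_j\|)^2\,\|u\|^2 .$$
The case $j=1$ shows that $b_V$ is bounded. Since $v_j\to0$, the form is arbitrarily small on subspaces of finite codimension, so $B_V$ is compact.

*Lower bound.* The functions $u=(I+K)R_jw$, with $w\in\operatorname{span}(e_1,\dots,e_j)$, form a $j$-dimensional space. For these functions (3) reads $u(y_k)=\mu(R_jw,e_k)$. Therefore
$$b_V[u]=\mu^2v_j\|w\|^2,\qquad\text{while}\qquad \|u\|\le(1+\|KR_j\|)\,\|w\| .$$

By (2), for every $j$,
$$\boxed{\ (1+\|KR_j\|)^{-2}\ \le\ \frac{\lambda_j(B_V)}{\mu^2v_j}\ \le\ (1+\|TP_j\|)^2\ }\tag{4}$$

*The limit.* For each $a\in\mathcal H$, Bessel's inequality and dominated convergence give
$$\|P_ja\|^2=\sum_{k\ge j}|(a,e_k)|^2\to0,\qquad \|R_ja\|^2=\sum_{k\le j}\frac{v_j}{v_k}|(a,e_k)|^2\to0 .$$
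Thus $\|CP_j\|\to0$ and $\|CR_j\|\to0$ for every rank-one operator $C=(\cdot,a)a'$. By linearity and norm approximation, the same holds for every compact $C$. Both sides of (4) therefore tend to $1$. ∎

**Remark.** If $T$ is merely bounded, the same two subspaces give
$$\|(I-T)^{-1}\|^{-2}\le\frac{\lambda_j(B_V)}{\mu^2v_j}\le\|I-T\|^2 .$$
This is the estimate for weakly sparse potentials in [RS09, Theorem 6.4].

## 4. Sparse sets and the proof of Corollary 2

For distinct points $y_1,y_2,\dots$, consider the real symmetric Gram matrix
$$\Gamma_{kl}=(\varphi_{y_l},\varphi_{y_k})=g(y_k-y_l)/\mu^2 .$$

**Lemma 3.** *If $\Gamma-I$ is a compact operator on $\ell^2(\mathbb N)$, then $\{y_k\}$ is sparse.*

*Proof.* Since $\Gamma$ is bounded, the map $Jc=\sum_kc_k\varphi_{y_k}$ is bounded from $\ell^2(\mathbb N)$ to $\mathcal H$, with $J^*J=\Gamma$. Since $\omega\le4d$, finitely supported $c$ satisfy
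$$(\Gamma c,c)=\mu^{-2}\int\Big|\sum_kc_ke^{-iy_k\cdot\xi}\Big|^2\frac{d\xi}{\omega}\ \ge\ \frac1{4d\mu^2}\sum_k|c_k|^2 .$$
So $\Gamma$ is invertible, and $U=J\Gamma^{-1/2}$ is an isometry. With $(\delta_k)$ the standard basis, put
$$e_k=U\delta_k,\qquad T=U(I-\Gamma^{1/2})U^* .$$
The operator $T$ is compact, because $I-\Gamma^{1/2}=(I-\Gamma)(I+\Gamma^{1/2})^{-1}$. The operator $I-T$ equals $U\Gamma^{1/2}U^*$ on the range of $U$ and the identity on its orthogonal complement, so it is invertible. Finally, $(I-T)e_k=U\Gamma^{1/2}\delta_k=\varphi_{y_k}$. ∎

*Proof of Corollary 2.* By the Riemann–Lebesgue lemma, $g(x)\to0$ at infinity. Given any numbers $0<\varepsilon_k\le2^{-k}$, we can therefore choose distinct points $y_1,y_2,\dots$ successively so that
$$|\Gamma_{kl}|\le\varepsilon_k\varepsilon_l\qquad(k\ne l).\tag{5}$$
Then $\Gamma-I$ is Hilbert–Schmidt, so $\{y_k\}$ is sparse. Set $V(y_k)=p_k/\mu^2$ and $V=0$ elsewhere, and apply Theorem 1. ∎

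**Remark.** Let $r_k$ be the distance from $y_k$ to the other points of the set. The classical bound $|g(x)|\le C|x|^{2-d}$ for $x\neq0$ [LL, Theorem 4.3.1] gives $|\Gamma_{kl}|^2\le C'r_k^{2-d}r_l^{2-d}$ for $k\ne l$. Hence $\sum_kr_k^{2-d}<\infty$ alone implies sparseness. The other hypotheses of [RS09, Lemma 6.2] can be dropped.

## 5. Prescribing the eigenvalues exactly

**Theorem 4.** *For every strictly decreasing sequence $p_j\to0$, there is a sparse $V\ge0$ with $\lambda_j(B_V)=p_j$ for all $j$. Consequently, for any $0<\alpha_1<\alpha_2<\cdots\to\infty$, there is a sparse $V\ge0$ with*
$$N(\alpha V)=\#\{j:\alpha_j<\alpha\}\qquad\text{for all }\alpha>0 .$$

The proof uses a fixed point, a familiar device in inverse eigenvalue problems for finite matrices; compare [Ha].

*Proof.* Choose $0<\varepsilon_k\le2^{-k}$ so small that the intervals
$$I_k=\Big[\,p_k\frac{1-\varepsilon_k}{1+\varepsilon_k},\ p_k\frac{1+\varepsilon_k}{1-\varepsilon_k}\,\Big]$$
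are pairwise disjoint. Choose a sparse set $\{y_k\}$ satisfying (5). By Cauchy–Schwarz and $\sum_k\varepsilon_k\le1$,
$$|((\Gamma-I)c,c)|\le\Big(\sum_k\varepsilon_k|c_k|\Big)^2\le\sum_k\varepsilon_k|c_k|^2 .\tag{6}$$
Consider the box
$$X=\prod_{k\ge1}\Big[\frac{p_k}{1+\varepsilon_k},\ \frac{p_k}{1-\varepsilon_k}\Big].$$
Its elements satisfy $0<t_k\le2p_k\to0$. So $X$ is a compact convex subset of $c_0$, on which norm convergence and coordinatewise convergence agree.

For $t\in X$, let $V_t(y_k)=t_k/\mu^2$, with $V_t=0$ elsewhere, and let $D=\operatorname{diag}(t_k)$. By (1), $B_{V_t}=JDJ^*$. Its eigenvalues $\lambda_j(t)$ are continuous in $t$ by (2), and they are also the nonzero eigenvalues of $D^{1/2}\Gamma D^{1/2}$. By (6),
$$\operatorname{diag}\big((1-\varepsilon_k)t_k\big)\le D^{1/2}\Gamma D^{1/2}\le\operatorname{diag}\big((1+\varepsilon_k)t_k\big).$$
Both diagonal sequences decrease, because their $k$-th terms lie in $I_k$. Hence
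$$(1-\varepsilon_j)t_j\le\lambda_j(t)\le(1+\varepsilon_j)t_j .$$
It follows that $\Phi(t)_j=p_jt_j/\lambda_j(t)$ defines a continuous map $\Phi:X\to X$. By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. At a fixed point of $\Phi$ we have $\lambda_j(t)=p_j$ for every $j$. ∎

## 6. The bounds for general potentials

Theorems 1.2, 3.1, 3.2 and 5.2 of [RS09] all follow from one two-sided inequality.

**Proposition 5.** *Let $V\ge0$ be bounded. Let $W\ge0$ satisfy $\sum_xW(x)|u(x)|^2\le\|u\|^2$ for all finitely supported $u$; the choice $W=0$ is allowed. Then*
$$\tfrac12\,\#\{V>2d\}\ \le\ N(V)\ \le\ C_d\sum_{x:\ 2V(x)>W(x)}\min\{1,V(x)^{d/2}\}.\tag{7}$$

For $W=0$, the upper bound is the lattice Cwikel–Lieb–Rozenblum inequality in the form of [BPL, Theorem 1.1]; see also [HHRV]. We use the frequency splitting of Rumin [Ru] and Frank [Fr]. Stopping the energy integral at $4V(x)$ removes the need for their nonlinear density inequality and the subsequent Hölder or duality step.

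*Proof.* For $E>0$, split a finitely supported $u$ as $u^{\le E}+u^{>E}$ by restricting $\hat u$ to $\{\omega\le E\}$ and $\{\omega>E\}$. Plancherel's theorem gives
$$\sum_x\int_0^\infty|u^{>E}(x)|^2\,dE=\|u\|^2 .$$
Integrate $\frac12|u(x)|^2\le|u^{>E}(x)|^2+|u^{\le E}(x)|^2$ over $0<E<4V(x)$ and sum over $x$:
$$2b_V[u]-\|u\|^2\le\sum_x\int_0^{4V(x)}|u^{\le E}(x)|^2\,dE .\tag{8}$$

Let $L$ be an $n$-dimensional space of finitely supported functions on which $\|u\|^2<b_V[u]$ for $u\neq0$. Let $u_1,\dots,u_n$ be an $\mathcal H$-orthonormal basis of $L$. Bessel's inequality in $L^2(\omega\,d\xi)$ and the bound $\omega\ge4\pi^{-2}|\xi|^2$ give
$$\sum_i|u_i^{\le E}(x)|^2\le\int_{\omega\le E}\frac{d\xi}{\omega}\le c_dE^{d/2-1}.$$
For each $u_i$, the left side of (8) exceeds $1$. Summing over $i$ and taking the supremum over $L$ yields
$$N(V)\le c_d'\sum_xV(x)^{d/2}.\tag{9}$$

Now put $F=\{V>1,\ 2V>W\}$ and $V'=V\,\mathbf 1_{\{W/2<V\le1\}}$. Every nonzero $u\in L$ vanishing on $F$ satisfies
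$$\|u\|^2<b_V[u]\le\tfrac12\|u\|^2+b_{V'}[u].$$
Thus $n\le\#F+N(2V')$. Applying (9) to $2V'$ gives the upper bound in (7).

For the lower bound, at least half of the points of $\{V>2d\}$ have the same parity of $x_1+\dots+x_d$. No two of these points are neighbours. So every nonzero $u$ finitely supported on them satisfies $\|u\|^2=2d\sum_x|u(x)|^2<b_V[u]$. ∎

The results of [RS09] now follow.

**The case $q=d/2$ (their Theorem 1.2).** If $V\in\ell^{d/2}$, then (7) with $W=0$ gives
$$\alpha^{-d/2}N(\alpha V)\le C_d\sum_x\min\{\alpha^{-d/2},V(x)^{d/2}\}.$$
The right side is at most $C_d\sum_xV(x)^{d/2}$. It tends to $0$ as $\alpha\to\infty$ by dominated convergence.

**The case $0<q<d/2$ (their Theorems 3.1 and 3.2).** If $\#\{V>s\}\le Ms^{-q}$ for all $s>0$, then
$$N(\alpha V)\le C_d\,\frac d2\int_0^1s^{d/2-1}\,\#\{\alpha V>s\}\,ds\le\frac{C_d\,d}{d-2q}\,M\alpha^q .$$
The lower bound in (7) is their Theorem 3.2, with $1/2$ in place of $2^{-d}$.

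**The case $q>d/2$ (their Theorem 5.2).** Let $W>0$ be as in Proposition 5, and suppose that
$$m(t):=\sum_{V(x)>tW(x)}W(x)^{d/2}\le Mt^{-q}\qquad(t>0).$$
Then
$$N(\alpha V)\le C_d\sum_{2\alpha V>W}(\alpha V)^{d/2}=C_d\,\frac d2\int_0^\infty s^{d/2-1}\,m\Big(\frac{\max(s,1/2)}{\alpha}\Big)\,ds\le C_{d,q}\,M\alpha^q .$$
If also $t^qm(t)\to0$ as $t\to0$, dominated convergence gives $N(\alpha V)=o(\alpha^q)$.

In [RS09], the Hardy inequality is instead assumed on $\mathbb R^d$, for the weight equal to $W(x)$ on $x+[0,1)^d$. As in that paper, one passes to the lattice through the multilinear interpolant $\tilde u$ of $u$. Jensen's inequality gives $\int|\nabla\tilde u|^2\le\|u\|^2$. Applying $\int_0^1|(1-t)a+tb|^2dt\ge|a|^2/4$ in each variable gives $\int_{x+[0,1)^d}|\tilde u|^2\ge4^{-d}|u(x)|^2$. So $4^{-d}W$ satisfies our hypothesis, and only the constant $C_{d,q}$ changes.
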